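\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\V}{{\bf V}}
\newcommand{\G}{{\bf G}}
\newcommand{\D}{{\bf D}}
\newcommand{\T}{{\bf T}}
\newcommand{\X}{{\bf X}}
\newcommand{\Y}{{\bf Y}}
\newcommand{\R}{{\bf R}}
\newcommand{\F}{{\bf F}}
\newcommand{\vv}{{\bf v}}
\newcommand{\ww}{{\bf w}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}
\title{Mixed Moments and Deconvolution for Random Vandermonde Matrices and Arbitrary Deterministic Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mixed moments of deterministic matrices and a random Vandermonde matrix with entries on the unit circle were computed by Ryan and Debbah, assuming that the deterministic matrices are diagonal and that certain expansion coefficients exist. We remove both assumptions. For arbitrary matrices we give a necessary and sufficient condition for all mixed moments to converge, an explicit formula for the limits, and an error bound of optimal order in finite dimensions. For every phase distribution whose moments diverge, we find the leading term. We also show that the natural criterion for the existence of a single expansion coefficient is false. As an application, the moments of an arbitrary bounded matrix $\D$ are recovered from $\V\D\V^H$ whenever the phase distribution is not purely singular. When the phase density is in $L^n$, the $n$-th moment is recovered without any knowledge of that density.
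\end{abstract}

\section{Introduction}
Vandermonde matrices describe the response of a uniform antenna array, the frequency samples of a multipath channel, and the irregular sampling of a bandlimited signal. In these models the matrix is
\begin{equation}\label{vandermonde}
\V=\frac1{\sqrt N}\begin{pmatrix}1&\cdots&1\\ e^{-j\omega_1}&\cdots&e^{-j\omega_L}\\ \vdots&&\vdots\\ e^{-j(N-1)\omega_1}&\cdots&e^{-j(N-1)\omega_L}\end{pmatrix},
\end{equation}
where the phases are i.i.d.\ with a distribution $\omega$ on $[0,2\pi)$, and $L/N\to c\in(0,\infty)$. One observes a matrix such as $\V\D\V^H$ and wishes to learn the spectrum of $\D$. This is called deconvolution.

The main theorem of Ryan and Debbah~\cite[Theorem 1]{RD} states that
\begin{equation}\label{old}
\lim_{N\to\infty}\E\tr_L(\D_1\V^H\V\cdots\D_n\V^H\V)
=\sum_{\rho\in{\cal P}(n)}K_{\rho,\omega}\,c^{|\rho|-1}\prod_{W\in\rho}\lim_{N\to\infty}\tr_L\prod_{i\in W}\D_i .
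\end{equation}
It requires that the $\D_i$ are diagonal with convergent joint moments, and that the expansion coefficients $K_{\rho,\omega}$ exist. That paper leaves open the case of non-diagonal matrices, deconvolution for such matrices, and the exact conditions under which the coefficients exist.

The coefficients were computed for uniform phases in~\cite{NCV}, and for continuous densities in~\cite{RD}. Tucci and Whiting~\cite{TW} treated densities which lie in every $L^r$ and have nonnegative Fourier coefficients, or satisfy a related summability condition. Almost sure convergence for continuous densities is in~\cite{RD2}, and the $*$-moments of square matrices with uniform phases are in~\cite{BD}. The deterministic matrices in these works are all diagonal.

For non-diagonal matrices the closest results belong to Male's theory of traffics~\cite{Male}. It expresses limit moments of permutation invariant matrices as sums over trees, under convergence and factorization hypotheses on graph sums. Au, C\'ebron, Dahlqvist, Gabriel and Male~\cite{ACDGM} combined it with a bound of Mingo and Speicher~\cite{MS} to prove freeness over the diagonal, for matrices with bounded norm or suitably bounded graph sums; see~\cite{Imbert} for rates. Our moment formula has the form which this theory predicts, and its proof starts from the same graph of components. The norm of $\V^H\V$, however, is unbounded even for uniform phases~\cite{TW}, and for general phases its moments diverge as well.

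We determine exactly when the mixed moments converge, both in terms of $\omega$ and in terms of the $\D_i$, and what replaces the limit for all other $\omega$. For non-diagonal $\D$ the moments of $\V\D\V^H$ are not functions of the spectrum of $\D$, so the deconvolution method of~\cite{RD} cannot be used. We show that deconvolution is possible nonetheless, by comparing submatrices of different sizes.

Section~\ref{essentials} fixes notation, and Section~\ref{results} states the results. Section~\ref{discussion} examines their sharpness, and Section~\ref{applications} applies them to correlated sources. The proofs are in the appendices.

\section{Random matrix background essentials}\label{essentials}
We write $\Tr$ for the trace, $\tr_L=L^{-1}\Tr$, $\|\X\|$ for the operator norm, $|\X|=(\X^H\X)^{1/2}$, and $\|\X\|_q=(\Tr|\X|^q)^{1/q}$. The uniform distribution on $[0,2\pi)$ is $u$. By $\omega\in L^r$ we mean that $\omega$ has a density $p$ with respect to $u$ and that
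\[ I_r=\int p^r\,du<\infty. \]
The column of (\ref{vandermonde}) with phase $x$ is $\vv(x)$, and $\vv_k=\vv(\omega_k)$. We set
\[ c_N=L/N,\qquad \G=\V^H\V,\qquad \T=N\,\E[\vv_1\vv_1^H],\qquad Z_N=\tr_L(\D_1\G\cdots\D_n\G). \]
The $\D_i=\D_i(N)$ are deterministic $L\times L$ matrices, with no structure assumed. Constants $C$ do not depend on $N$. Almost sure statements hold however the matrices of different sizes are coupled.

${\cal P}(n)$ is the set of partitions of $\{1,\dots,n\}$. A partition $\rho$ has $|\rho|$ blocks, and $\rho(i)$ is the block containing $i$, with $i$ read modulo $n$. Its restriction to a subset $S$, relabelled in increasing order, is $\rho_S$. The partitions with $n$ blocks and with one block are $0_n$ and $1_n$. For a tuple $l$, the partition $\ker l$ groups the positions with equal entries.

\begin{definition}[\cite{RD}]
Attach independent copies $\vv_W$ of $\vv_1$ to the blocks $W$ of $\rho\in{\cal P}(n)$, and put
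\[ K_{\rho,\omega,N}=N^{|\rho|-1}\,\E\prod_{i=1}^n\vv_{\rho(i)}^H\vv_{\rho(i+1)}. \]
The {\em expansion coefficient} $K_{\rho,\omega}$ is the limit as $N\to\infty$, if a finite limit exists.
\end{definition}

We use two facts from~\cite[Propositions 1 and 5]{RD}. The coefficients $K_{\rho,u}$ exist and lie in $(0,1]$. For uniform phases and $c=1$, the $k$-th roots of the limit moments of $\G$ are unbounded.

The following quantities are injective traces in the language of~\cite{Male}.
\begin{definition}
For $\sigma\in{\cal P}(m)$, the {\em partitioned moment} of $\D_1,\dots,\D_m$ is
\[ \tau_\sigma(\D_1,\dots,\D_m)=\frac1L\sum_{\ker l=\sigma}\D_1(l_m,l_1)\D_2(l_1,l_2)\cdots\D_m(l_{m-1},l_m). \]
\end{definition}
Their sum over $\sigma$ is $\tr_L(\D_1\cdots\D_m)$. For diagonal matrices only $\sigma=1_m$ contributes.

\begin{definition}
${\cal T}(n)$ is the set of pairs $(\rho,\sigma)\in{\cal P}(n)^2$ for which the closed walk
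\begin{equation}\label{walk}
\rho(1),\sigma(1),\rho(2),\sigma(2),\dots,\rho(n),\sigma(n),\rho(1)
\end{equation}
traces out a tree. Blocks of $\rho$ and blocks of $\sigma$ count as different nodes, and repeated edges are identified. When the coefficients exist, we define the polynomial
\begin{equation}\label{M}
M_N(z)=\sum_{(\rho,\sigma)\in{\cal T}(n)}z^{|\rho|-1}\prod_{S\in\sigma}K_{\rho_S,\omega}\prod_{W\in\rho}\tau_{\sigma_W}(\D_i:i\in W).
\end{equation}
We write $\widetilde M_N$ for the same sum with $z=c_N$ and with $K_{\rho_S,\omega,N}$ in place of $K_{\rho_S,\omega}$.
\end{definition}

For diagonal matrices only the terms with $\sigma=1_n$ survive, and they give (\ref{old}). For all matrices, the terms with $\rho=1_n$ give
\begin{equation}\label{M0}
M_N(0)=\tr_L(\D_1\cdots\D_n).
\end{equation}

Three classical inequalities will be needed. The Araki--Lieb--Thirring inequality~\cite{Araki} is
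\begin{equation}\label{alt}
\Tr(\X^{1/2}\Y\X^{1/2})^q\le\Tr(\X^q\Y^q),\qquad \X,\Y\ge0,\ q\ge1.
\end{equation}
For independent random signs $\epsilon_k$ and $2\le q<\infty$, the noncommutative Khintchine inequality~\cite{LP} is
\begin{equation}\label{nck}
\E\Big\|\sum_k\epsilon_k\X_k\Big\|_q^q\le C_q\Tr\Big(\sum_k\X_k\X_k^H\Big)^{q/2}+C_q\Tr\Big(\sum_k\X_k^H\X_k\Big)^{q/2}.
\end{equation}
Finally, let $Z$ and $Z^{(k)}$ be bounded functions of independent variables, with $Z^{(k)}$ not depending on the $k$-th one. For $2\le q<\infty$,
\begin{equation}\label{bs}
\E|Z-\E Z|^q\le C_q\,\E\Big(\sum_k|Z-Z^{(k)}|^2\Big)^{q/2}.
\end{equation}
This is Burkholder's inequality~\cite{Burk} for the martingale differences $(\E_k-\E_{k-1})(Z-Z^{(k)})$, followed by Stein's inequality~\cite{Stein}, which removes the conditional expectations $\E_k$.

\section{Statement of main results}\label{results}
The first theorem is the general form of (\ref{old}). Nothing is assumed about the phase distribution, or about the structure or norms of the matrices.

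\begin{theorem}\label{main}
Let ${\cal D}$ be a finite family of sequences of deterministic $L\times L$ matrices, closed under $\D\mapsto\D^H$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\E\tr_L\X$ converges for every product $\X$ of copies of $\G$ and members of ${\cal D}$.
\item[(b)] $\omega\in L^r$ for all $r<\infty$, and all partitioned moments of members of ${\cal D}$ converge.
\end{enumerate}
In this case $\tr_L\X$ converges almost surely as well. If $\D_1,\dots,\D_n$ are products of members of ${\cal D}$, possibly empty, then
\[ \lim_{N\to\infty}Z_N=\lim_{N\to\infty}M_N(c),\qquad K_{\rho,\omega}=K_{\rho,u}I_{|\rho|}. \]
\end{theorem}

Appendix~\ref{app:main} contains the proof. It rests on the following estimate in finite dimensions, proved in Appendix~\ref{app:finite}. The estimate also covers Vandermonde matrices with arbitrary deterministic powers, and those in several variables.

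\begin{theorem}\label{finite}
Let $\V$ be any $N\times L$ matrix with i.i.d.\ columns of norm at most $1$, and define $\G$, $\T$, $Z_N$ and $\widetilde M_N$ from these columns. If all $\|\D_i\|\le1$, then
\begin{align}
|\E Z_N-\widetilde M_N|&\le C_n\frac{(1+c_N\|\T\|)^n}{L},\label{bias}\\
(\E|Z_N-\E Z_N|^q)^{1/q}&\le C_{n,q}\frac{1+\E\tr_L\G^n}{L^{1/(2n)}},\qquad 2\le q<\infty.\label{conc}
\end{align}
The constants depend only on their subscripts.
\end{theorem}

\subsection{$\omega$ with density in $L^n$}
We return to (\ref{vandermonde}) and fix the order $n$. For $n\ge2$, the next result shows that all coefficients in (\ref{old}) exist if and only if $\omega\in L^n$.

\begin{proposition}\label{coef}
If $\omega\in L^n$, then $K_{\rho,\omega}=K_{\rho,u}I_{|\rho|}$ for every partition $\rho$ with at most $n$ blocks. If $n\ge2$ and $\omega\notin L^n$, then $K_{0_n,\omega,N}=\tr_N\T^n\to\infty$.
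\end{proposition}

The first statement is a generalized Szeg\H{o} theorem of the kind proved by Avram and Brown~\cite{AB}, and Appendix~\ref{app:coef} follows their scheme.

\begin{theorem}\label{fixed}
Let $\omega\in L^n$. If the $\|\D_i\|$ are bounded, then $Z_N-M_N(c)\to0$ almost surely and in $L^1$. For $n\ge2$, convergence in $L^1$ holds under the weaker condition
\begin{equation}\label{ui}
\lim_{a\to\infty}\sup_N\tr_L\big(|\D_i|^n1_{\{|\D_i|>a\}}\big)=0,\qquad 1\le i\le n.
\end{equation}
\end{theorem}

This is proved in Appendix~\ref{app:fixed}.

\subsection{$\omega$ with stronger singularities}
Atomic distributions and power singularities were treated in~\cite[Theorems 4 and 5]{RD} for diagonal matrices. A single statement covers every distribution outside $L^n$.

\begin{theorem}\label{sing}
Let $n\ge2$ and $\omega\notin L^n$, and let the $\|\D_i\|$ be bounded. Put
\[ \theta_N=\tr_N\T^n,\quad {\bf U}=N(\E\vv_1)(\E\vv_1)^H,\quad a_i=\tr_L\D_i,\quad b_i=\frac1L\sum_{k\ne l}\D_i(k,l). \]
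Then, almost surely and in $L^1$,
\[ Z_N=c^{n-1}\tr_N\prod_{i=1}^n(a_i\T+b_i{\bf U})+o(\theta_N). \]
If $\omega$ has no atoms, this reduces to $Z_N=(c^{n-1}a_1\cdots a_n+o(1))\theta_N$.
\end{theorem}

The proof is in Appendix~\ref{app:sing}. Proposition~\ref{coef} suggests that a single coefficient with $|\rho|\ge2$ should exist only if $\omega\in L^{|\rho|}$. This is false, as we show in Appendix~\ref{app:counter}.

\begin{theorem}\label{counter}
There are a partition $\rho$ and an absolutely continuous $\omega\notin L^{|\rho|}$ such that $K_{\rho,\omega}$ exists and is negative.
\end{theorem}

\subsection{Deconvolution}
Let $\R=\V\D\V^H$ and $N_k=\lfloor N/k\rfloor$. Let $\R_k$ be the upper left $N_k\times N_k$ block of $\R$, multiplied by $N/N_k$.

\begin{theorem}\label{deconv}
Let $\D$ be any sequence of deterministic $L\times L$ matrices of bounded norm.
\begin{enumerate}
\item[(i)] If $\omega\in L^n$, then almost surely
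\begin{equation}\label{blind}
\tr_L\D^n=\frac1L\sum_{k=1}^n(-1)^{k-1}\binom nk\Tr\R_k^n+o(1).
\end{equation}
\item[(ii)] Suppose only that the absolutely continuous part of $\omega$ is nonzero. There are constants $\gamma_{kl}$ and deterministic matrices ${\bf B}_{kl}(N)$, determined by $\omega$ and $n$, such that almost surely
\[ \tr_L\D^n=\frac1L\sum_{k,l=1}^n\gamma_{kl}\Tr({\bf B}_{kl}\R_k{\bf B}_{kl}^H)^n+o(1). \]
\end{enumerate}
\end{theorem}

Appendix~\ref{app:deconv} gives the proof, which is a Richardson extrapolation in the aspect ratio. Extrapolation from submatrices has been used for sample covariance matrices in~\cite{AHHM}. That method relies on free convolution, which does not describe the present model.

\section{Discussion}\label{discussion}
\subsection{Dependence on more than the spectrum}
Let all $\D_i=\D$, and write $d_k=\tr_L\D^k$ and $\delta=L^{-1}\sum_l\D(l,l)^2$. For $n\le3$, formula (\ref{M}) is the same as for diagonal matrices. For $n=4$ it gives
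\begin{align*}
M_N(c)={}&d_4+cI_2\big(4d_3d_1+2d_2^2+\tfrac23\delta^2\big)\\
&+c^2d_1^2\big(4I_3d_2+2I_3\delta+2I_2^2(d_2-\delta)\big)+c^3I_4d_1^4 .
\end{align*}
Take uniform phases and $L$ even. The matrix $\operatorname{diag}(1,-1,\dots,1,-1)$ gives $1+8c/3$. The permutation matrix which exchanges coordinates in pairs has the same spectrum, and gives $1+2c$.

\subsection{Sharpness}
Let ${\bf h}=L^{-1/2}(1,\dots,1)^T$ and $\D_i={\bf h}{\bf h}^H$. For uniform phases and $n=1$, the left side of (\ref{bias}) is $(L-1)/(LN)$, so the order $1/L$ is attained. If $\omega$ is a point mass, then $c_N\|\T\|=L$, $Z_N=L^{n-1}$ and $\widetilde M_N=O(1/L)$. Thus (\ref{bias}) is attained up to a constant for every $n$.

Condition (\ref{ui}) cannot be weakened to boundedness of $\tr_L|\D_i|^n$. For $\D_i=L^{1/n}{\bf h}{\bf h}^H$ and uniform phases we have $\tr_L|\D_i|^n=1$ and $M_N(c)\to1$. On the other hand, $\E Z_N\ge(\E\|\V{\bf h}\|^2)^n\to(1+c)^n$.

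\section{Applications}\label{applications}
An array of $N$ antennas which receives $L$ sources has covariance $\V{\bf P}\V^H+\sigma^2{\bf I}$, where ${\bf P}$ is the covariance of the sources. The estimators of~\cite{RD} assume uncorrelated sources and a known distribution of the angles. Theorem~\ref{deconv}(i) needs neither assumption. Suppose that $\|{\bf P}\|$ is bounded and $\omega\in L^3$, and subtract $\sigma^2{\bf I}$. Then
\[ \Tr{\bf P}^2=2\Tr\R_1^2-\Tr\R_2^2+o(N),\qquad
\Tr{\bf P}^3=3\Tr\R_1^3-3\Tr\R_2^3+\Tr\R_3^3+o(N). \]
The right sides use only the covariances of the whole array, its first half and its first third. They do not involve $L$, and the formulas remain valid with more sources than antennas. If $\omega$ lies in every $L^r$, all moments of ${\bf P}$ are obtained in this way.

\section{Conclusion and further directions}
We have characterized the convergence of mixed moments for arbitrary matrices and arbitrary phase distributions, and extended deconvolution to arbitrary bounded matrices. Two questions are not settled here. The first is which purely singular distributions allow deconvolution. Some do not, since for a point mass $\R$ depends only on the sum of the entries of $\D$. The second is to describe all partitions for which the phenomenon of Theorem~\ref{counter} occurs.

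\appendices

\section{The proof of Theorem~\ref{finite}}\label{app:finite}
\subsection{Two bounds for graph sums}
The first lemma treats an integral as a composition of operators, in the spirit of~\cite{MS}.

\begin{lemma}\label{dil}
Let $x_1,\dots,x_r$ be independent. Let $\F_1,\dots,\F_m$ be matrices of compatible sizes and norm at most $1$, each of which is constant or is a function of one $x_b$. Suppose that at least two factors are assigned to each $x_b$, and let $\F_b'$ and $\F_b''$ be the leftmost and rightmost of them. Then
\[ \|\E[\F_1\cdots\F_m]\|^2\le\prod_{b}\|\E[\F_b'\F_b'^H]\|\,\|\E[\F_b''^H\F_b'']\|. \]
\end{lemma}

{\bf Proof:} Apply the factors to a fixed unit vector from right to left, and integrate out $x_b$ immediately after applying $\F_b'$. We follow the $L^2$ norm of the current random vector $\xi$. Just before $\F_b''$ is applied, $\xi$ is independent of $x_b$, so
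\[ \E\|\F_b''\xi\|^2\le\|\E[\F_b''^H\F_b'']\|\,\E\|\xi\|^2. \]
At $\F_b'$, testing against a unit vector and using Cauchy--Schwarz gives
\[ \|\E_{x_b}[\F_b'\xi]\|^2\le\|\E[\F_b'\F_b'^H]\|\,\E_{x_b}\|\xi\|^2. \]
The other factors do not increase the norm. \done

For a connected multigraph with $o$ vertices of odd degree, put $e(\Gamma)=\max(1,o/2)$. For a general multigraph, let $e(\Gamma)$ be the sum of this number over the components. Part (a) of the next lemma also follows from~\cite{MS}.

\begin{lemma}\label{graph}
Let $\Gamma$ be a directed multigraph with $r$ vertices, none of them isolated.
\begin{enumerate}
\item[(a)] Put an $L\times L$ matrix of norm at most $1$ on each edge. The sum, over injective labellings of the vertices by $\{1,\dots,L\}$, of the product of the corresponding entries has modulus at most $C_\Gamma L^{e(\Gamma)}$.
\item[(b)] Put independent copies of $\vv_1$ on the vertices, and let $\eta=\|\T\|/N\le1$. Then $|\E\prod_{a\to b}\vv_a^H\vv_b|\le\eta^{r-e(\Gamma)}$.
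\end{enumerate}
\end{lemma}

{\bf Proof:} Ignore directions. By Euler's theorem, a component is one closed trail if $o=0$, and splits into $o/2$ open trails otherwise.

(a) Expand each constraint $1_{l\ne l'}$ as $1-1_{l=l'}$, and give each visit of a trail to a vertex its own summation index. Only equality constraints remain. Write each of them as $1_{l=l'}=\E\epsilon_l\epsilon_{l'}$, with a fresh family of random signs. For fixed signs the sum factors over the trails. A closed trail gives $\Tr\X$ and an open trail gives the sum of the entries of $\X$, where $\X$ is a product of edge matrices, their transposes and diagonal sign matrices. Both have modulus at most $L$.

(b) By independence we may assume that $\Gamma$ is connected. Since $\vv_a^H\vv_b=\vv_b^T\bar\vv_a$, each edge is a row vector times a column vector in either direction of travel. If $o=0$, condition on the vector at the starting vertex. For every other vertex, the leftmost factor is a column and the rightmost is a row. Lemma~\ref{dil} gives $\eta^{r-1}$.

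If $o>0$, multiply the trails one after another. Insert a scalar factor $1$ at each end of each trail, and assign it to the vertex at that end. Of the $2r$ norms in Lemma~\ref{dil}, at most $o$ come from these scalars, and the others equal $\eta$. This gives $\eta^{r-o/2}$. \done

The representation in (a), together with H\"older's inequality, also shows that for arbitrary matrices
\begin{equation}\label{tauholder}
|\tau_\sigma(\D_1,\dots,\D_m)|\le C_m\prod_{i}(\tr_L|\D_i|^m)^{1/m}.
\end{equation}

\subsection{The expectation}
Expand
\[ L\,\E Z_N=\sum_{l_1,\dots,l_{2n}}\ \prod_i\D_i(l_{2i-1},l_{2i})\ \E\prod_i\vv_{l_{2i}}^H\vv_{l_{2i+1}}=\sum_{\pi\in{\cal P}(2n)}a_\pi g_\pi . \]
Here $g_\pi$ is the expectation when $\ker l=\pi$, and $a_\pi$ is the sum of the first product over such $l$. The two products define graphs $\Gamma_D$ and $\Gamma_G$ whose vertices are the blocks of $\pi$. In both graphs the degree of a block is its size.

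Form a bipartite multigraph ${\cal H}$ whose nodes are the components of $\Gamma_D$ and of $\Gamma_G$. Each block of $\pi$ is an edge of ${\cal H}$, joining the two components which contain it. The positions $1,\dots,2n$ give a closed walk in ${\cal H}$ which uses each edge as many times as the size of the block. In particular ${\cal H}$ is connected.

Suppose that ${\cal H}$ is not a tree. Remove leaves repeatedly, until a core with all degrees at least $2$ remains. Every removed edge is a bridge, so the walk uses it an even number of times, and it is a block of even size. Hence $e=1$ for every removed node, and there are as many removed nodes as removed edges. For a node in the core, all its odd blocks are edges of the core, so $e$ is at most half its degree in the core. Summing over the nodes gives
\[ e(\Gamma_D)+e(\Gamma_G)\le|\pi|. \]
Also $0\le|\pi|-e(\Gamma_G)\le n$, because $\Gamma_G$ has $n$ edges. By Lemma~\ref{graph},
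\[ |a_\pi g_\pi|\le C(L\eta)^{|\pi|-e(\Gamma_G)}\le C(1+L\eta)^n. \]

Suppose now that ${\cal H}$ is a tree. Let $\rho$ group the factors $\D_i$ by component, and let $\sigma$ do the same for the factors $\G$. The walk is then (\ref{walk}), so $(\rho,\sigma)\in{\cal T}(n)$, and $\pi$ records which steps use the same edge. A walk on a tree always returns to a node along the edge by which it last left. The factors at a node therefore form a closed trail through all the edges at that node. This shows that every pair in ${\cal T}(n)$ comes from exactly one $\pi$, and that
\[ g_\pi=\prod_{S\in\sigma}N^{1-|\rho_S|}K_{\rho_S,\omega,N}=N^{1-|\rho|}\prod_{S\in\sigma}K_{\rho_S,\omega,N}. \]
The last equality holds because the tree has $\sum_S|\rho_S|=|\rho|+|\sigma|-1$ edges. Lemma~\ref{graph}(b) gives $|g_\pi|\le\eta^{|\rho|-1}$.

If the labelling in $a_\pi$ is required to be injective only on each component of $\Gamma_D$, the sum becomes $L^{|\rho|}\prod_W\tau_{\sigma_W}(\D_i:i\in W)$. The labellings added in this way merge at least two components and keep all degrees even. By Lemma~\ref{graph}(a), they contribute $O(L^{|\rho|-1})$. Thus $a_\pi g_\pi/L$ differs from the corresponding term of $\widetilde M_N$ by at most $C(L\eta)^{|\rho|-1}/L$. Since $L\eta=c_N\|\T\|$, this proves (\ref{bias}).

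\subsection{The fluctuations}
Let $Z=LZ_N$ and $Q=\Tr\G^n$, and let $Z^{(k)}$ be $Z$ with the $k$-th column of $\V$ set to zero. This replaces $\G$ by $({\bf I}-{\bf e}_k{\bf e}_k^H)\G({\bf I}-{\bf e}_k{\bf e}_k^H)$. So $Z-Z^{(k)}$ is a signed sum of fewer than $4^n$ products $\prod_s\Y_s(k,k)$, where the $\Y_s$ are the pieces obtained by cutting the cyclic word $\D_1\G\cdots\D_n\G$.

At least one piece begins or ends with $\G$. If $\Y_s=\G\Y'$, then $|\Y_s(k,k)|=|\vv_k^H\V\Y'{\bf e}_k|\le\|\V\Y'{\bf e}_k\|$. If it ends with $\G$, we use the adjoint. For the other pieces we use $|\Y_s(k,k)|\le\|\Y_s{\bf e}_k\|$. The product is thus at most $\prod_s\|\X_s{\bf e}_k\|$, where $\X_s$ contains $m_s$ factors $\V$ or $\V^H$, and $\sum_sm_s=2n-1$.

Put $q_s=(4n-2)/m_s\in[2,\infty]$. For $q\ge2$, the $\ell^q$ norm of the column norms of $\X$ is at most $\|\X\|_q$. Hence
\[ \Big(\sum_k\prod_s\|\X_s{\bf e}_k\|^2\Big)^{1/2}\le\prod_s\|\X_s\|_{q_s}\le\|\V\|_{4n-2}^{2n-1}\le\|\V\|_{2n}^{2n-1}=Q^{1-1/(2n)}. \]
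By (\ref{bs}), $\|Z-\E Z\|_{L^q}\le C\|Q\|_{L^q}^{1-1/(2n)}$. The case $\D_i={\bf I}$ gives $\|Q\|_{L^q}\le C(1+\E Q)$, and (\ref{conc}) follows. \done

\section{The proof of Proposition~\ref{coef}}\label{app:coef}
For $\rho\in{\cal P}(m)$ with $r$ blocks, consider the multilinear form
\[ \Lambda_N(f_1,\dots,f_r)=N^{r-1}\int\prod_{i=1}^m\vv(x_{\rho(i)})^H\vv(x_{\rho(i+1)})\prod_bf_b(x_b)\,du(x_b). \]
We have $\int\vv\vv^Hdu={\bf I}/N$. Fixing $x_b$ and applying Lemma~\ref{dil} to the other variables gives $|\Lambda_N|\le\|f_b\|_{L^1}\prod_{a\ne b}\|f_a\|_{L^\infty}$, for each $b$. By multilinear Riesz--Thorin interpolation, $|\Lambda_N|\le\prod_b\|f_b\|_{L^r}$. It is therefore enough to prove
\begin{equation}\label{szego}
\Lambda_N(f_1,\dots,f_r)\to K_{\rho,u}\int f_1\cdots f_r\,du
\end{equation}
for characters $f_b(x)=e^{-jk_bx}$, and it then holds for all $f_b\in L^r$.

For characters, $N^{m+1-r}\Lambda_N$ counts the flows with values in $\{0,\dots,N-1\}$ on the edges $\rho(i)\to\rho(i+1)$ which have net outflow $k_b$ at each $b$. There are none unless $\sum_bk_b=0$. In that case some integer flow has these outflows, since the graph is connected. Subtracting it, we are counting circulations in a cube translated by a fixed vector. The circulations form a space of dimension $m+1-r$ which contains the constant flow. So only $O(N^{m-r})$ of those in either cube have a prescribed value on a given edge, and the translation changes the count by $O(N^{m-r})$. This proves (\ref{szego}). Taking all $f_b=p$ gives the first statement.

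For the second, Jensen's inequality gives
\[ K_{0_n,\omega,N}=\tr_N\T^n=\int\vv^H\T^n\vv\,du\ge\int(\vv^H\T\vv)^n\,du. \]
The function $\vv(x)^H\T\vv(x)$ is the $N$-th Fej\'er mean of $\omega$, and these means converge weakly to $\omega$. If the left side is bounded along a subsequence, weak compactness in $L^n$ shows that $\omega\in L^n$. \done

\section{The proof of Theorem~\ref{fixed}}\label{app:fixed}
For a unit vector $\xi$, the function $f=N|\xi^H\vv|^2$ satisfies $\int f\,du=1$ and $f\le N$. By H\"older's inequality,
\[ \xi^H\T\xi=\int fp\,du\le a+N^{1/n}\|p1_{p>a}\|_{L^n} \]
for every $a>0$. Hence
\begin{equation}\label{Tnorm}
\|\T\|=o(N^{1/n})\qquad\text{when }\omega\in L^n.
\end{equation}
For matrices of bounded norm, (\ref{bias}), (\ref{tauholder}) and Proposition~\ref{coef} now give $\E Z_N-M_N(c)\to0$. In particular $\E\tr_L\G^n$ is bounded. The first statement follows from (\ref{conc}) with $q>2n$ and the Borel--Cantelli lemma.

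For the second statement we claim that, for every $\D$,
\begin{equation}\label{schatten}
\E\|\V\D\V^H\|_n^n\le C\|\D\|_n^n .
\end{equation}
By splitting $\D$ into four parts we may assume $\D\ge0$. Let ${\bf h}=L^{-1/2}(1,\dots,1)^T$, and let $\D'$ be the compression of $\D$ to ${\bf h}^\perp$. Then $\D\le2\D'+2\|\D\|{\bf h}{\bf h}^H$.

The matrix $\E\G^n$ commutes with all permutations. It therefore acts on ${\bf h}^\perp$ as a scalar, which is at most $\E\Tr\G^n/(L-1)\le C$. By (\ref{alt}),
\[ \E\|\V\D'\V^H\|_n^n\le\Tr(\D'^n\E\G^n)\le C\|\D\|_n^n. \]
Next, $\|\E\V{\bf h}\|^2=c_N\sum_{0\le k<N}|\hat p(k)|^2\le c_NI_2$. The vector $\V{\bf h}-\E\V{\bf h}$ is a sum of $L$ independent centred vectors of norm at most $2L^{-1/2}$, so all moments of its norm are bounded. Thus $\E\|\V{\bf h}\|^{2n}\le C$, and (\ref{schatten}) follows.

By (\ref{schatten}), (\ref{tauholder}) and H\"older's inequality,
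\[ \E|Z_N|+|M_N(c)|\le C\prod_i(\tr_L|\D_i|^n)^{1/n}. \]
Both $Z_N$ and $M_N(c)$ are multilinear in the $\D_i$. Under (\ref{ui}), deleting the singular values above $a$ therefore changes them by an amount which tends to $0$ in $L^1$ as $a\to\infty$, uniformly in $N$. The first statement applies to the truncated matrices. \done

\section{The proof of Theorem~\ref{main}}\label{app:main}
Under (a), convexity gives $c_N^{r-1}\tr_N\T^r\le\E\tr_L\G^r=O(1)$. So $\omega$ lies in every $L^r$, by Proposition~\ref{coef}. Under either (a) or (b), $\tr_L(\D^H\D)^r$ is bounded for every $r$ and every $\D\in{\cal D}$. The partitioned moments are then bounded by (\ref{tauholder}). Moreover $\|\D\|\le N^{o(1)}$, and $\|\T\|\le N^{o(1)}$ by (\ref{Tnorm}). Under either condition, Theorem~\ref{finite} therefore gives
\begin{equation}\label{equiv}
\E Z_N-M_N(c)\to0,\qquad Z_N-\E Z_N\to0\ \text{ almost surely},
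\end{equation}
whenever the $\D_i$ are products of members of ${\cal D}$.

A partitioned moment of products is a finite sum of partitioned moments of their factors. An identity factor either makes a partitioned moment vanish or can be deleted from it. Hence (b) implies (a), together with the remaining assertions.

Now assume (a). We prove by induction on $m$ that the partitioned moments of $\D_1,\dots,\D_m\in{\cal D}$ converge.

\subsection{The terms of top order}
Apply (\ref{equiv}) to $\D_1\G^{k_1}\cdots\D_m\G^{k_m}$, where all $k_i\ge1$, inserting identities between consecutive factors $\G$. The terms of (\ref{M}) in which $\D_1,\dots,\D_m$ do not all lie in one block of $\rho$ converge, by the induction hypothesis.

In the other terms, call that block the root. Each edge at the root leads to a branch of the tree. In a nonzero term the walk cannot change branch at an identity, so each power $\G^{k_i}$ stays in one branch. Let $\pi\in{\cal P}(m)$ record which powers share a branch. The root contributes $\tau_\pi(\D_1,\dots,\D_m)$. Given $\pi$, the walks in the branches are chosen separately and their weights multiply, with one factor $c$ for each block of $\rho$ other than the root. We conclude that
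\begin{equation}\label{top}
\sum_{\pi\in{\cal P}(m)}w_\pi(k)\,\tau_\pi(\D_1,\dots,\D_m)\ \text{ converges},\qquad w_\pi(k)=\prod_{S\in\pi}w(k_i:i\in S).
\end{equation}
Here $w$ is the total weight of a single branch, which does not depend on the matrices.

To identify $w$, let every $\D_i$ be the same diagonal projection of rank $\lfloor\epsilon L\rfloor$. By Theorem~\ref{fixed} and the description above, the mixed moment tends to a polynomial in $\epsilon$ with linear coefficient $w(k_1,\dots,k_m)$. By exchangeability, its expectation is also
\[ \sum_\pi(\epsilon^{|\pi|}+o(1))\,\E\tau_\pi(\G^{k_1},\dots,\G^{k_m}), \]
and these expectations are bounded by (\ref{tauholder}). Comparing coefficients gives $w(k_1,\dots,k_m)=\lim\E\prod_i\G^{k_i}(1,1)$. Let $(\xi_k)_{k\ge1}$ be a subsequential limit in law of $(\G^k(1,1))_{k\ge1}$. Then $\xi_k\ge1$, all moments are finite, and
\[ w(k_1,\dots,k_m)=\E[\xi_{k_1}\cdots\xi_{k_m}]. \]

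\subsection{Growth of the diagonal entries}
Let ${\bf\Delta}$ be the diagonal part of $\G^2$. We first show that $\G\le C{\bf\Delta}$, by Gallagher's argument for the large sieve~\cite{Gal}. Divide the circle into $2N$ equal arcs $A$. Phases in the same arc satisfy $|\vv_k^H\vv_l|\ge1/2$, so the arc containing $\omega_k$ holds at most $4{\bf\Delta}(k,k)$ phases. For a unit vector $\zeta$ and $f(x)=\vv(x)^H\zeta$, it follows that
\[ \sum_k\frac{|f(\omega_k)|^2}{{\bf\Delta}(k,k)}\le4\sum_A\sup_A|f|^2\le4\int_0^{2\pi}\Big(\frac N\pi|f|^2+2|ff'|\Big)dx\le8+16\pi. \]
The last step uses $\int|f|^2=2\pi/N$ and $\int|f'|^2\le2\pi N$. Thus $\|\V{\bf\Delta}^{-1/2}\|^2\le C$, as claimed.

Multiplying $\G\le C{\bf\Delta}$ by $\G^k$ and taking traces gives
\[ \E\xi_{k+1}\le C\,\E[\xi_k\xi_2]\le C'\|\xi_k\|_{L^2}, \]
with constants independent of $k$. The numbers $\E\xi_k$ are the limit moments of $\G$, so they form a log-convex sequence. Since $I_r\ge1$, they are at least $\min(1,c)^k$ times the moments for uniform phases and $c=1$. Their $k$-th roots are therefore unbounded, and $\E\xi_{k+1}/\E\xi_k\to\infty$. Hence $\|\xi_k\|_{L^1}=o(\|\xi_k\|_{L^2})$. Interpolating between $L^1$ and $L^a$, we obtain
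\begin{equation}\label{growth}
\|\xi_k\|_{L^{a-1/2}}=o(\|\xi_k\|_{L^a})\quad\text{as }k\to\infty,\text{ for every }a\ge2.
\end{equation}

\subsection{Linear independence}
We claim that the functions $w_\pi$, $\pi\in{\cal P}(m)$, are linearly independent. Otherwise, take a nontrivial relation $\sum_\pi\alpha_\pi w_\pi=0$ with $m$ minimal. Among the partitions with $\alpha_\pi\ne0$, choose a block $S$ of the largest size $a$. Since $w_{0_m}>0$, we have $a\ge2$.

Put $k_i=k$ for $i\in S$, fix the other $k_i$, and let $k\to\infty$. A partition with $\alpha_\pi\ne0$ either has $S$ as a block, or has at most $a-1$ elements of $S$ in each block. In the second case, H\"older's inequality and (\ref{growth}) give
\[ w_\pi\le C\|\xi_k\|_{L^{a-1/2}}^a=o(\E\xi_k^a). \]
Dividing the relation by $\E\xi_k^a$ leaves $\sum_{\pi\ni S}\alpha_\pi w_{\pi\setminus\{S\}}=0$. If $a<m$, this is a nontrivial relation in fewer variables. If $a=m$, it says that $\alpha_{1_m}=0$. Both are contradictions.

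Each $\tau_\pi(\D_1,\dots,\D_m)$ is therefore a fixed linear combination of finitely many of the convergent sequences (\ref{top}). This completes the induction. \done

\section{The proof of Theorem~\ref{sing}}\label{app:sing}
Write $\tn{\X}=(\E\|\X\|_n^n)^{1/n}$, $s=\E\tr_L\G^n$ and $w=\E\tr_L\G^{n/2}$, so that $\tn{\V}^n=Lw$. Since $\tr_L\G=1$, H\"older's inequality gives $1\le w^2\le s^{(n-2)/(n-1)}$.

Let $\X$ be a fixed matrix with $L$ rows ${\bf x}_k$, and let ${\bf\Delta}=\operatorname{diag}(\|{\bf x}_k\|)$. Apply symmetrization and (\ref{nck}) to the independent matrices $\vv_k{\bf x}_k$. The two sums in (\ref{nck}) are $\V{\bf\Delta}^2\V^H$ and $\X^H\X$. By (\ref{alt}) and exchangeability,
\[ \E\Tr({\bf\Delta}\G{\bf\Delta})^{n/2}\le w\Tr{\bf\Delta}^n\le w\|\X\|_n^n. \]
Consequently
\begin{equation}\label{lin}
\tn{(\V-\E\V)\X}\le Cw^{1/n}\|\X\|_n .
\end{equation}

Let $\Y=\V\D\V^H$ with $\|\D\|$ bounded. We claim that
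\begin{equation}\label{lln}
\tn{\Y-\E\Y}\le C(Lw^2)^{1/n}\le C(Ls)^{1/n}s^{-1/(n(n-1))}.
\end{equation}
For the diagonal part of $\D$, symmetrization and (\ref{nck}) give the bound $C\tn{\V}$ directly. The off-diagonal part is the average of $4{\bf P}\D({\bf I}-{\bf P})$ over all diagonal projections ${\bf P}$. For $\D'={\bf P}\D({\bf I}-{\bf P})$,
\[ \V\D'\V^H-\E[\V\D'\V^H]=(\V-\E\V)\D'\V^H+(\E\V)\D'(\V-\E\V)^H. \]
The matrices $\V{\bf P}$ and $\V({\bf I}-{\bf P})$ are independent. We may therefore apply (\ref{lin}) conditionally to the first term, and directly to the adjoint of the second. Each is at most $Cw^{1/n}\tn{\V}$, which proves (\ref{lln}).

For $\D={\bf I}$ we have $\tn{\Y}^n=Ls$ and $\|\E\Y\|_n^n=Lc_N^{n-1}\theta_N$. Since $\theta_N\ge1$, (\ref{lln}) gives $s\le C\theta_N$.

Now let $\Y_i=\V\D_i\V^H$. Then $Z_N=L^{-1}\Tr\prod_i\Y_i$, $\E\Y_i=c_N(a_i\T+b_i{\bf U})$ and $\tn{\Y_i}\le C(Ls)^{1/n}$. Replacing the factors by their means one at a time yields
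\[ \E\Big|Z_N-\frac1L\Tr\prod_i\E\Y_i\Big|\le C\theta_N^{1-1/(n(n-1))}. \]
This is $o(\theta_N)$ by Proposition~\ref{coef}. Almost sure convergence follows from (\ref{conc}).

Finally, let $\omega$ have no atoms. We have $\tr_N\T^2=\sum_{|k|<N}(1-|k|/N)|\hat\omega(k)|^2=\E F_N(\omega_1-\omega_2)$, where $F_N$ is the Fej\'er kernel. Since $F_{2N}\le2F_N$ and $\tr_N\T=1$,
\[ \|{\bf U}\|_n=\sum_{0\le k<N}|\hat\omega(k)|^2\le4\tr_N\T^2\le4\theta_N^{1/(n-1)}. \]
Hence $\|{\bf U}\|_n^n/\|\T\|_n^n\le4^n(\theta_N/N^{n-1})^{1/(n-1)}$. By bounded convergence,
\[ \theta_N/N^{n-1}\le\Tr(\T/N)^2=\E|\vv_1^H\vv_2|^2\to0. \]
So all terms containing ${\bf U}$ are $o(\theta_N)$. \done

\section{The proof of Theorem~\ref{counter}}\label{app:counter}
The density will be a sum of rescaled copies of one bump. We choose the bump and the partition so that the divergent contributions of the different scales cancel.

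\subsection{Preliminaries}
Call a connected loopless multigraph {\em admissible} if all degrees are even and adjacent vertices are joined by at least three edges. An Euler tour of an admissible graph $\Gamma$ with $r$ vertices defines a partition $\rho$ with $r$ blocks. For $x\in\mathbb{R}^r$, let $x_e$ be the difference of the coordinates at the ends of the edge $e$. Write $\sinc x=(\sin x)/x$.

Suppose that half the phase has Lebesgue density $f$ on $[0,2]$. The unimodular factors in the inner products cancel along the tour, and
\begin{equation}\label{Ksinc}
K_{\rho,\omega,N}=N^{r-1}\int\prod_e\frac{\sinc(Nx_e)}{\sinc(x_e)}\prod_bf(x_b)\,dx.
\end{equation}
By homogeneity we need not normalize $f$. For a nonzero step function $g\ge0$ of compact support, put
\[ \kappa(t)=t^{r-1}\int\prod_e\sinc(tx_e)\prod_bg(x_b)\,dx,\qquad \Phi(\epsilon)=\int_0^\infty\kappa(t)\,t^{-1-\epsilon}\,dt. \]

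Let ${\cal S}$ be a spanning tree and $\psi(x)=(1+|x|)^{-2}$. By admissibility, the kernel in $\kappa$ and its image under $t\,d/dt$ are bounded by
\begin{equation}\label{major}
C\prod_{e\in{\cal S}}t\psi(tx_e).
\end{equation}
The same is true of the kernel in (\ref{Ksinc}), with $t=N$. Taking one coordinate and the $x_e$, $e\in{\cal S}$, as variables, H\"older's inequality gives, for nonnegative functions,
\begin{equation}\label{young}
\int\prod_{e\in{\cal S}}h_e(x_e)\prod_bf_b(x_b)\,dx\le\prod_{e\in{\cal S}}\|h_e\|_{L^1}\prod_b\|f_b\|_{L^r}.
\end{equation}
Thus $|\kappa(t)|\le C\min(1,t^{r-1})$ and $|t\kappa'(t)|\le C$.

Substitute $x_b=x_1+z_b/t$. Dominated convergence shows that $\kappa(t)$ has a limit $\kappa_\infty$. If $g$ is supported in $[0,1]$, then (\ref{Ksinc}) with $f=g$ has the same limit, so $\kappa_\infty>0$ by Proposition~\ref{coef}. In that case $\Phi$ is continuous on $(0,1)$, and $\Phi(\epsilon)\to+\infty$ as $\epsilon\to0$.

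\subsection{A graph and a bump with $\Phi(1/20)<0$}
Fix $\epsilon=1/20$. For an admissible graph $\Gamma_0$ with $s$ vertices, put
\[ \Psi(x)=\int_0^\infty t^{s-2-\epsilon}\prod_e\sinc(tx_e)\,dt. \]
This function is continuous where all $x_e\ne0$. Let $\beta=\epsilon/(s-1)$, and let ${\cal S}_0$ be a spanning tree of $\Gamma_0$. Apply H\"older's inequality with respect to $dt/t$ to the $s-1$ functions $t^{1-\beta}|\sinc(tx_e)|$, $e\in{\cal S}_0$. This gives
\begin{equation}\label{psi}
\int_0^\infty t^{s-2-\epsilon}\prod_e|\sinc(tx_e)|\,dt\le C\prod_{e\in{\cal S}_0}|x_e|^{\beta-1}.
\end{equation}

{\em Step 1: a point where $\Psi<0$.} The function $h(t)=t^{-3}\sin^4t$ has a unique global maximum point $t_*$ on $(0,\infty)$. Indeed, $t\cot t$ is strictly decreasing on $(0,\pi)$, and $h\le\pi^{-3}<h(\pi/2)$ on $[\pi,\infty)$. Put $a=3\pi/(4t_*)$.

Let $\Gamma_0$ be a triangle with triple edges, together with $\ell$ further vertices, each joined to the first vertex by four edges. Place the triangle at $0,a,-a$ and the other vertices at $1$. At this point
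\[ \Psi=\int_0^\infty t^{1-\epsilon}\big(\sinc^2(at)\sinc(2at)\big)^3h(t)^\ell\,dt. \]
The factor in front of $h^\ell$ is integrable, and is negative near $t_*$. So $\Psi<0$ for some large $\ell\ge7$, which we fix. By continuity, there are $\delta_0\in(0,1]$ and disjoint intervals $[y_i,y_i+\delta_0]$, $1\le i\le s$, on whose product $\Psi\le-\lambda$ for some $\lambda>0$.

{\em Step 2: placing each vertex in its own interval.} For $0<\delta_i\le\delta_0$, let $A_i=[y_i,y_i+\delta_i]$ and $g=\sum_ii\,1_{A_i}$. For integers $m_b\ge1$, let $\mu_b$ be the probability measure with density proportional to $g^{m_b}$. On $A_i$ this density is at most $(i/b)^{m_b}/\delta_b$. Hence
\[ \mu_b(A_i)\le U_{bi}:=\sup_x\int_{A_i}|x-y|^{\beta-1}d\mu_b(y)\le C\delta_i^\beta(i/b)^{m_b}/\delta_b. \]
Given $\eta>0$, choose $\delta_1,m_1,\delta_2,m_2,\dots$ in this order. A small $\delta_i$ makes $U_{bi}\le\eta$ for all $b<i$, and a large $m_b$ makes $U_{bi}\le\eta$ for all $i<b$.

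Split $\int\Psi\,d\mu_1\cdots d\mu_s$ according to the interval containing each coordinate. The box $A_1\times\dots\times A_s$ contributes at most $-\lambda(1-s\eta)^s$. In any other box some vertex $b$ is misplaced, meaning that $x_b\notin A_b$, and there we use (\ref{psi}). Edges of ${\cal S}_0$ between different intervals give factors bounded independently of our choices. The remaining edges form a forest. Each of its trees lies in one interval, and so has at most one vertex which is not misplaced. Root the tree at that vertex if there is one, and integrate from the leaves. Every misplaced vertex gives a factor at most $\eta$, so the box contributes $O(\eta)$. For small $\eta$ we obtain
\begin{equation}\label{neg}
\int\Psi(x)\prod_bg(x_b)^{m_b}dx<0.
\end{equation}

{\em Step 3: replacing powers by vertices.} Form $\Gamma$ by attaching $m_b-1$ new vertices to each vertex $b$ of $\Gamma_0$, each by $2q$ edges, where $q\ge2$. This graph is admissible and has $r\ge10$ vertices. Let $C_q=\int\sinc^{2q}$ and $\phi_{q,t}(x)=t\sinc^{2q}(tx)/C_q$. Integrating out the new vertices gives
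\[ C_q^{s-r}\Phi(\epsilon)=\int\!\!\int t^{s-2-\epsilon}\prod_{e\in\Gamma_0}\sinc(tx_e)\prod_bg(x_b)\,(\phi_{q,t}*g)(x_b)^{m_b-1}\,dx\,dt. \]
As $q\to\infty$, $\phi_{q,t}*g\to g$ boundedly and almost everywhere, for each $t$. By (\ref{psi}) and dominated convergence, the right side tends to (\ref{neg}). Fix $q$ with $\Phi(1/20)<0$.

Translating and dilating $g$ does not change the sign of $\Phi$, so we may assume that $g$ is supported in $[0,1]$. There is then an $\epsilon_0\in(0,1/20)$ with $\Phi(\epsilon_0)=0$.

\subsection{The density}
Let $\gamma=10\epsilon_0\in(0,1/2)$, and put
\[ f=\sum_{i\ge1}f_i,\qquad f_i(x)=i^{(9+\gamma)/r}g\big(i^{10}(x-1/i)\big). \]
The supports lie in $[0,2]$, and those of $f_{i-1}$ and $f_i$ are at least $1/(2i^2)$ apart. We have $\|f_i\|_{L^1}=O(i^{-9})$ and $\|f_i\|_{L^r}^r=i^{\gamma-1}\|g\|_{L^r}^r$. Thus $f\in L^1$ and $f\notin L^r$.

Let $J=\lfloor N^{1/5}\rfloor$, and split $f=f_{\le J}+f_{>J}$. Then $\|f_{\le J}\|_{L^r}^r=O(N^{1/10})$ and $\|f_{>J}\|_{L^1}=O(N^{-8/5})$. There are three kinds of terms in (\ref{Ksinc}).
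\begin{itemize}
\item {\em Terms containing $f_{>J}$.} The majorant (\ref{major}) changes by a bounded factor when the coordinates move by $1/N$. For an upper bound we may therefore replace $f_{>J}$ by its convolution with $N1_{[0,1/N]}$, which is uniformly $O(N^{-3/5})$. By (\ref{young}), these terms total $O(N^{-1/2})$.
\item {\em Terms with two different bumps of $f_{\le J}$.} Some edge of ${\cal S}$ has $|x_e|\ge1/(2J^2)$, and $N\psi(Nx)$ has integral $O(J^2/N)$ over that range. By (\ref{young}), these terms also total $O(N^{-1/2})$.
\item {\em Terms with all vertices in one bump $f_i$.} Without the denominators, such a term equals $i^{\gamma-1}\kappa(Ni^{-10})$. The denominators are $1+O(i^{-20})$, so they cause an error $O(i^{\gamma-21})$. This error tends to $0$ for each fixed $i$, and so its sum over $i$ is $o(1)$.
\end{itemize}
Also $\sum_{i>J}i^{\gamma-1}|\kappa(Ni^{-10})|=O(J^\gamma N^{1-r})=o(1)$. Altogether,
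\[ K_{\rho,\omega,N}=\sum_{i\ge1}H_N(i)+o(1),\qquad H_N(y)=y^{\gamma-1}\kappa(Ny^{-10}). \]

By the choice of $\epsilon_0$,
\[ \int_0^\infty H_N(y)\,dy=\tfrac1{10}N^{\epsilon_0}\Phi(\epsilon_0)=0. \]
Moreover $|H_N(y)|\le Cy^{\gamma-1}$ and $|H_N'(y)|\le Cy^{\gamma-2}$, uniformly in $N$. Dominated convergence gives
\[ \sum_{i\ge1}H_N(i)=\sum_{i\ge1}\Big(H_N(i)-\int_{i-1}^iH_N\Big)\longrightarrow\kappa_\infty\sum_{i\ge1}\Big(i^{\gamma-1}-\int_{i-1}^iy^{\gamma-1}dy\Big). \]
The last series converges, and all its terms are negative. \done

\section{The proof of Theorem~\ref{deconv}}\label{app:deconv}
We have $\R_k=\V_k\D\V_k^H$, where $\V_k$ is the $N_k\times L$ Vandermonde matrix with the same phases. Its aspect ratio tends to $kc$.

(i) By Theorem~\ref{fixed}, $L^{-1}\Tr\R_k^n=M_N(kc)+o(1)$ almost surely, with the same polynomial $M_N$ for every $k$. Its degree is less than $n$, so $\sum_{k=0}^n(-1)^k\binom nkM_N(kc)=0$. Together with (\ref{M0}), this is (\ref{blind}).

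(ii) Let $p$ be the density of the absolutely continuous part of $\omega$. Choose a Borel set $A$ which carries no singular mass, on which $p\le a$ for some constant $a$, and for which $\alpha=\omega(A)>0$. By Lyapunov's theorem, the range of an atomless finite-dimensional vector measure is convex. So there are sets $A_1,\dots,A_n\subset A$ with
\[ \int_{A_l}p^r\,du=\frac ln\int_Ap^r\,du,\qquad 1\le l,r\le n. \]
Fix $l$, and let $\ww'=1_{A_l}(\omega_1)\vv_1$. Then $N\E[\ww'\ww'^H]\le a{\bf I}$. We construct deterministic contractions ${\bf B}_l(N)$ such that $\ww={\bf B}_l(N)\vv_1$ satisfies
\begin{equation}\label{filter}
\E\|\ww-\ww'\|^2\to0,\qquad N\E[\ww\ww^H]\le(2a+2){\bf I}.
\end{equation}

The vectors $\vv(2\pi i/N)$, $0\le i<N$, form an orthonormal basis. For a continuous function $g$ on the circle with values in $[0,1]$, let ${\bf C}_g$ have these eigenvectors and the eigenvalues $g(2\pi i/N)$. The squared coordinates of $\vv(x)$ at distance more than $\delta$ from $x$ sum to $O(1/(N\delta^2))$. Hence $\|{\bf C}_g\vv(x)-g(x)\vv(x)\|\to0$ uniformly in $x$.

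Let $g$ tend to $1_{A_l}$ in $L^2(\omega)$, sufficiently slowly with $N$. We obtain contractions ${\bf C}$ such that ${\bf y}={\bf C}\vv_1-\ww'$ satisfies $\epsilon_N=\E\|{\bf y}\|^2\to0$. Let ${\bf\Pi}$ be the spectral projection of $N\E[{\bf y}{\bf y}^H]$ for the interval $[0,1]$. Its corank is at most $N\epsilon_N$, so $\E\|({\bf I}-{\bf\Pi})\ww'\|^2\le a\epsilon_N$. With ${\bf B}_l(N)={\bf\Pi}{\bf C}$ we have $\ww={\bf\Pi}\ww'+{\bf\Pi}{\bf y}$, and (\ref{filter}) follows.

The columns $\ww$ and $\ww'$ have the same limiting expansion coefficients. To see this, replace one occurrence of $\ww$ by $\ww'$ at a time. Condition on the phase at which the difference occurs, and apply Lemma~\ref{dil} and (\ref{filter}) to the other phases. Each replacement costs at most $C\,\E\|\ww-\ww'\|=o(1)$. By (\ref{szego}), the common limit is $\frac ln K_{\rho,u}\int_Ap^{|\rho|}du$.

Put ${\bf B}_{kl}={\bf B}_l(N_k)$, and apply Theorem~\ref{finite} to ${\bf B}_{kl}\V_k$, whose matrix $\T$ is bounded by (\ref{filter}). Almost surely,
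\[ \frac1L\Tr({\bf B}_{kl}\R_k{\bf B}_{kl}^H)^n=P_N(k,l/n)+o(1), \]
where
\[ P_N(z,t)=\sum_{(\rho,\sigma)\in{\cal T}(n)}(cz)^{|\rho|-1}t^{|\sigma|}\prod_{S\in\sigma}\Big(K_{\rho_S,u}\int_Ap^{|\rho_S|}du\Big)\prod_{W\in\rho}\tau_{\sigma_W}(\D,\dots,\D). \]
The polynomial $P_N(z,t)/t$ has degree less than $n$ in each variable. Lagrange interpolation therefore gives constants $\gamma_{kl}$, depending only on $n$ and $\alpha$, with $P_N(0,1/\alpha)=\sum_{k,l}\gamma_{kl}P_N(k,l/n)$. At $z=0$ only $\rho=1_n$ contributes, and each block of $\sigma$ has weight $t\alpha$. Hence
\[ P_N(0,1/\alpha)=\sum_{\sigma\in{\cal P}(n)}\tau_\sigma(\D,\dots,\D)=\tr_L\D^n, \]
which proves (ii). \done

\end{document}
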